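\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand\R{{\mathbb R}}
\newcommand\JJ{{\mathcal J}}
\newcommand\NN{{\mathcal N}}
\newcommand\II{{\mathcal I}}
\newcommand\EE{{\mathbb E}}
\newcommand\eps{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nodal and least energy normalized solutions of every mass for nonlinear Schr\"odinger equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirichlet problem for $-\Delta u+\lambda u=|u|^{p-2}u$ has infinitely many nodal solutions of every prescribed mass, on every bounded domain of $\R^N$ and for every $p>2$ up to and including the Sobolev exponent. This follows from a description of the masses of solutions with Morse index at most $k$: they cover an interval of length of order $k^{4/(N(p-2))}$, and this order is sharp in the $L^2$-supercritical regime. We then study least energy normalized solutions for $2+\frac4N<p<2^*$ on Lipschitz domains that need not be star-shaped. We show that for small masses they exist and are action ground states, and that they exist for every mass if $p\neq2+\frac4{N-1}$.
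\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded connected open set. Given a \emph{mass} $\mu>0$, we look for $u\in H_0^1(\Omega)$ and a \emph{frequency} $\lambda\in\R$ such that, in the weak sense,
\begin{equation}\label{nls}
\begin{cases}
-\Delta u+\lambda u=|u|^{p-2}u&\text{in }\Omega\\
u=0&\text{on }\partial\Omega\\
\|u\|_{2}^2=\mu.
\end{cases}
\end{equation}
The exponent $p$ is finite and $2<p\le2^*$, where $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ otherwise. These \emph{normalized} solutions are the critical points, at fixed mass, of the energy
\[
E(u):=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p .
\]
A \emph{least energy normalized solution} minimizes $E$ among the solutions of mass $\mu$, whatever their frequency. A \emph{least energy normalized nodal solution} minimizes it among those that change sign.

For $p<2+\frac4N$ the energy is coercive at fixed mass and \eqref{nls} is solvable for every $\mu$. For larger $p<2^*$, De Coster, Dovetta, Galant and Serra \cite{DDGS} approached the problem through the action $J_\lambda(u):=E(u)+\frac\lambda2\|u\|_2^2$ and the levels
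\[
\JJ_\Omega(\lambda):=\inf_{u\in\NN_\lambda}J_\lambda(u),\qquad \JJ^{nod}_\Omega(\lambda):=\inf_{u^\pm\in\NN_\lambda}J_\lambda(u),\qquad \NN_\lambda:=\{u\in H_0^1(\Omega)\setminus\{0\}:J_\lambda'(u)u=0\},
\]
whose minimizers are called \emph{action ground states} and \emph{nodal action ground states}. They proved that the masses of either kind of ground state form an interval starting at $0$, which is bounded as soon as $p\ge2+\frac4N$. This gives nodal solutions of \eqref{nls} up to a finite threshold \cite[Theorems 1.1--1.2]{DDGS}. On smooth star-shaped domains and for $p>2+\frac4N$, they also found least energy solutions up to these thresholds, and showed that for small masses they are action ground states \cite[Theorem 1.7]{DDGS}.

Large masses have been reached only on special domains. Pierotti and Verzini \cite{PV} treated rectangles, and balls when $p<2+\frac4{N-1}$; radial solutions in annuli are studied in \cite{LS}. Recently Soave \cite{So} obtained infinitely many radial solutions in the ball for every $\mu$ and every $p<2^*$, and Wang and Yin \cite{WY} studied critical and supercritical exponents, again in a ball. Galant and Weth \cite{GW} used spectral gaps to reach arbitrary masses on compact metric graphs and for a biharmonic equation on the torus. On general domains, the existence and multiplicity results we know of for $p\ge2+\frac4N$ require the mass to lie below a threshold; see \cite{DDGS,GW,PV,PVY,SZ}. Two questions thus remain:
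\begin{enumerate}
\item[1)] is every mass attained on every bounded domain?
\item[2)] do the results of \cite{DDGS} on least energy solutions hold without star-shapedness?
\end{enumerate}
They are stated as open problems in \cite{So} and \cite{DDGS}, respectively.

\smallskip
To answer 1) one has to go beyond ground states. The Morse index of a solution $u$ is the maximal dimension of a subspace of $H_0^1(\Omega)$ on which
\[
Q_u(\phi):=\int_\Omega|\nabla\phi|^2+\lambda\phi^2-(p-1)|u|^{p-2}\phi^2
\]
is negative definite. We denote by $M_{p,k}(\Omega)$ the set of masses of solutions with Morse index at most $k$, and by $M^{nod}_{p,k}(\Omega)$ the set of masses of the nodal ones. Our main result is a counterpart of \cite[Theorem 1.1]{DDGS} for these sets, with the sharp growth of the threshold.

\begin{theorem}\label{thm:masses}
Let $\Omega\subset\R^N$ be bounded, open and connected, and let $2<p\le2^*$. There exist $c,C,k_0>0$, depending only on $\Omega$ and $p$, such that
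\begin{itemize}
\item[(i)] $\big(0,\,c\,k^{\frac4{N(p-2)}}\big]\subset M^{nod}_{p,k}(\Omega)$ for every $k\ge k_0$;
\item[(ii)] if $p>2+\frac4N$, then $M_{p,k}(\Omega)\subset\big(0,\,C\,k^{\frac4{N(p-2)}}\big]$ for every $k\ge1$.
\end{itemize}
\end{theorem}

No regularity of $\Omega$ is required. For $C^1$ domains and $2+\frac4N\le p<2^*$, the boundedness of $M_{p,k}(\Omega)$ was proved by blow-up, with no rate, in \cite[Theorem 1.2]{PV}, where the authors also ask for lower bounds on its supremum.

Part (i) settles question 1). Its proof also locates the solutions in terms of the Dirichlet eigenvalues $\lambda_1<\lambda_2\le\dots$ of $-\Delta$ on $\Omega$.

\begin{theorem}\label{thm:ex}
Let $\Omega\subset\R^N$ be bounded, open and connected, and let $2<p\le2^*$. For every $\mu>0$, problem \eqref{nls} has infinitely many nodal solutions. More precisely, for every large $k$ it has a nodal solution $u_k$ with Morse index at most $k$ and frequency $\omega_k$, and
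\[
\lim_{k\to\infty}\frac{\omega_k}{\lambda_k}=-1,\qquad\lim_{k\to\infty}\frac{E(u_k)}{\lambda_k}=\frac\mu2 .
\]
\end{theorem}

The idea is to truncate the $L^p$ norm in the energy and to find a critical point of index about $k$. The Lieb--Thirring inequality shows that the nonlinearity accounts only for a small part of this index. The rest must come from a very negative frequency, and this in turn forces the truncation to be inactive. The combination of Morse indices with eigenvalue bounds goes back, for problems without mass constraint, to Bahri--Lions \cite{BL88} and Tanaka \cite{Ta}.

\smallskip
Our answer to question 2) is the following.

\begin{theorem}\label{thm:least}
Let $2+\frac4N<p<2^*$ and let $\Omega$ be a bounded domain which is either Lipschitz or star-shaped.
\begin{itemize}
\item[(i)] There exist $\overline\mu,\Lambda>0$ such that, for every $\mu\le\overline\mu$, least energy normalized solutions exist and are action ground states, least energy normalized nodal solutions exist and are nodal action ground states, and all of them have frequency smaller than $\Lambda$.
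\item[(ii)] If $(N-1)(p-2)\ne4$, or if $\Omega$ is star-shaped, then a least energy normalized solution and a least energy normalized nodal solution exist for every $\mu>0$.
\end{itemize}
\end{theorem}

The proof rests on a substitute for the Poho\v zaev inequality at large frequencies (Proposition \ref{prop:poho}). A bound on the mass confines the solution near a set of dimension at most $N-\frac4{p-2}$, and this limits the trace of its stress-energy tensor.

\begin{remark}
One case of question 2) is left open. If $p=2+\frac4{N-1}$ and $\Omega$ is not star-shaped, we obtain least energy solutions only for small masses, and not necessarily up to the thresholds of \cite{DDGS}. This is the exponent for which the dimension above equals one. We also do not treat $p>2^*$, nor the upper bound in Theorem \ref{thm:masses} for $p=2+\frac4N$.
\end{remark}

\begin{remark}
Theorem \ref{thm:least} is false for arbitrary bounded open sets, at least if disconnected ones are allowed. Let $N\ge2$, $2+\frac4N<p<\min\{6,2^*\}$, and let $\Omega$ be the union of the annuli $\{4^{-i}<|x|<2\cdot4^{-i}\}$, $i\ge0$. Since $p<6$, on each annulus $E$ has a minimizer among radial functions of mass $\mu$, and its extension by zero solves \eqref{nls}. Testing with $4^{iN/2}\phi(4^ix)$ for a fixed $\phi$ shows that the energies of these solutions tend to $-\infty$.
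\end{remark}

Section \ref{sec:prel} collects the tools for Theorems \ref{thm:masses}--\ref{thm:ex}, which are proved in Section \ref{sec:masses}. Section \ref{sec:poho} studies the energy of solutions with large frequency, and Section \ref{sec:least} contains the proof of Theorem \ref{thm:least}.

\smallskip
\noindent{\bf Notation.} Functions in $H_0^1(\Omega)$ are extended by zero, and $u^+=\max(u,0)$, $u^-=\min(u,0)$. We set
\[
\kappa:=\frac12-\frac1p,\qquad q:=\frac p{p-2},\qquad d:=N-\frac4{p-2}.
\]
Thus $d>0$ if and only if $p>2+\frac4N$, while $d<2$ whenever $p<2^*$. The constant $C$ may change from line to line.

\section{Preliminary results}\label{sec:prel}

Every solution of \eqref{nls} satisfies
\begin{equation}\label{nehari}
\|\nabla u\|_2^2+\lambda\mu=\|u\|_p^p,\qquad E(u)=\kappa\|u\|_p^p-\frac\lambda2\mu .
\end{equation}
Testing the equation with the first eigenfunction shows that solutions of constant sign have $\lambda>-\lambda_1$.

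We use two classical spectral results, for which we refer to \cite[Chapters 3--4]{FLW}. The first is Weyl's law, valid on every bounded open set:
\begin{equation}\label{weyl}
\lim_{k\to\infty}k^{-2/N}\lambda_k\in(0,\infty).
\end{equation}
The second follows from the Lieb--Thirring and Cwikel--Lieb--Rozenblum inequalities. Let $q>1$ and $q\ge N/2$, which is our case because $2<p\le2^*$. If $0\le W\in L^q(\R^N)$ and $s>0$, the number $j$ of eigenvalues of $-\Delta-W$ in $L^2(\R^N)$ below $-s$, counted with multiplicity, satisfies
\begin{equation}\label{LT}
j\le C_{N,q}\,s^{\frac N2-q}\int W^q .
\end{equation}
In particular, $\int W\phi^2\le\|\nabla\phi\|_2^2+s\|\phi\|_2^2$ on a subspace of $H^1(\R^N)$ of codimension $j$.

Critical points will be provided by the following standard consequence of Morse theory.

\begin{lemma}\label{lem:morse}
Let $\Sigma$ be a sphere centred at $0$ in a Euclidean space of dimension $n$, let $Y$ be a subspace of dimension $k<n$, and let $F\in C^2(\Sigma)$ be even. Then $F$ has a critical point $u$ with $F(u)\le\max_{\Sigma\cap Y}F$, at which the Hessian has at most $k-1$ negative and at least $k-1$ nonpositive eigenvalues.
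\end{lemma}

\begin{proof}
Regard $F$ as a function on $\R P^{n-1}$ and approximate it in $C^2$ by smooth Morse functions $F_i$. Choose regular values $b_i$ of $F_i$, converging to $\max_{\Sigma\cap Y}F$, such that $\{F_i\le b_i\}$ contains the copy of $\R P^{k-1}$ determined by $Y$. This copy carries a nonzero class in $H_{k-1}(\R P^{n-1};\mathbb Z_2)$, so $H_{k-1}(\{F_i\le b_i\};\mathbb Z_2)\neq0$. By the Morse inequalities \cite{Mi}, $F_i$ has a critical point of index $k-1$ in this sublevel. Any accumulation point of these critical points has the required properties.
\end{proof}

\section{Proof of Theorems \ref{thm:masses}--\ref{thm:ex}}\label{sec:masses}

We begin with the existence part.

\begin{proposition}\label{prop:ex}
Let $2<p\le2^*$ and $\delta\in(0,1)$. There exist $c,k_0>0$, depending only on $\Omega,p,\delta$, such that for every $k\ge k_0$ and every $0<\mu\le c\lambda_k^{2/(p-2)}$ problem \eqref{nls} has a nodal solution $u$ with Morse index at most $k$ and
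\begin{equation}\label{location}
-\lambda_k\le\lambda\le-(1-\delta)\lambda_k,\qquad E(u)\le\frac{\lambda_k}2\mu .
\end{equation}
\end{proposition}

\begin{proof}
Set $\eps=\delta/3$ and fix $\sigma\in(0,1)$ with $(1-\sigma)^{2/N}>1-\eps$. By \eqref{weyl} we can choose $k_0$ so that, for $k\ge k_0$,
\begin{equation}\label{k0}
\sigma k\ge4,\qquad(1-\delta)\lambda_k\ge\lambda_1,\qquad\lambda_i\ge(1-\eps)\lambda_k\quad\text{for all }i\ge(1-\sigma)k .
\end{equation}
The constant $c$ will be fixed in Step 2.

\smallskip
\emph{Step 1: a truncated problem in finite dimension.} Define $r_0>0$ by $2\kappa r_0^{p/2}=\lambda_k\mu$. Take a convex increasing function $\Phi\in C^2(0,\infty)$ such that
\[
\Phi(r)=\tfrac2p\,r^{p/2}\quad\text{for }r\le r_0,\qquad\Phi'\le2r_0^{(p-2)/2}\quad\text{on }(0,\infty),
\]
and set $F(u):=\|\nabla u\|_2^2-\Phi(\|u\|_p^2)$. Note that $F(u)=2E(u)$ when $\|u\|_p^2\le r_0$. Let $X_n$ be the span of the first $n$ Dirichlet eigenfunctions. For $n>k$ we apply Lemma \ref{lem:morse} to $F$ on $\{u\in X_n:\|u\|_2^2=\mu\}$, with $Y=X_k$. Since $\Phi>0$, we obtain a critical point $u=u_n$ with
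\begin{equation}\label{level}
F(u)\le\lambda_k\mu .
\end{equation}
Write $r=\|u\|_p^2$ and $V=\Phi'(r)\|u\|_p^{2-p}|u|^{p-2}$. For some multiplier $\omega=\omega_n$,
\begin{equation}\label{galerkin}
\int\nabla u\cdot\nabla\phi+\omega u\phi-Vu\phi=0\qquad\text{for all }\phi\in X_n .
\end{equation}
Whatever the size of $u$, the truncation gives
\begin{equation}\label{V}
\int V^q=\Phi'(r)^q\le2^qr_0^{p/2}=C\lambda_k\mu .
\end{equation}

\emph{Step 2: the frequency is close to $-\lambda_k$ or below it.} On tangent vectors $\phi$ with $\int|u|^{p-2}u\phi=0$, the Hessian of the constrained functional at $u$ equals
\[
2\int|\nabla\phi|^2+\omega\phi^2-(p-1)V\phi^2 .
\]
Hence this form is nonpositive on a subspace $Z\subset X_n$ of dimension at least $k-2$. We now apply \eqref{LT} with $W=(p-1)V/\eps$ and $s=\lambda_k$. By \eqref{V} and \eqref{weyl},
\[
j\le C\mu\,\lambda_k^{\frac N2-q+1}=C\mu\,\lambda_k^{\frac N2-\frac2{p-2}}\le C\,c\,k,
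\]
with $C$ depending only on $\Omega,p,\delta$. We fix $c$ so that $j\le\sigma k/2$. Then $Z$ has a subspace of dimension $i\ge k-2-j\ge(1-\sigma)k$ on which
\[
\|\nabla\phi\|_2^2+\omega\|\phi\|_2^2\le(p-1)\int V\phi^2\le\eps\|\nabla\phi\|_2^2+\eps\lambda_k\|\phi\|_2^2 .
\]
By the min-max principle, this subspace contains some $\phi\ne0$ with $\|\nabla\phi\|_2^2\ge\lambda_i\|\phi\|_2^2$. Recalling \eqref{k0}, we get
\begin{equation}\label{omega}
-\omega\ge(1-\eps)\lambda_i-\eps\lambda_k\ge(1-3\eps)\lambda_k=(1-\delta)\lambda_k>0 .
\end{equation}

\emph{Step 3: the truncation is inactive.} Taking $\phi=u$ in \eqref{galerkin} gives
\[
F(u)+\omega\mu=r\Phi'(r)-\Phi(r).
\]
As a function of $r$, the right-hand side is positive and nondecreasing, and it equals $\lambda_k\mu$ at $r_0$. The left-hand side is smaller than $\lambda_k\mu$ by \eqref{level} and \eqref{omega}. Therefore $r<r_0$, and also $\omega>-\lambda_k$. In particular $V=|u|^{p-2}$ and $F=2E$ near $u$. By Lemma \ref{lem:morse}, the form $Q_{u_n}$, with $\omega_n$ in place of $\lambda$, has index at most $k-1$ on a hyperplane of $X_n$, and so at most $k$ on $X_n$.

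\smallskip
\emph{Step 4: passage to the limit.} We have $\|\nabla u_n\|_2^2=\|u_n\|_p^p-\omega_n\mu\le r_0^{p/2}+\lambda_k\mu$. Along a subsequence, $\omega_n\to\lambda\in[-\lambda_k,-(1-\delta)\lambda_k]$, and $u_n$ converges to some $u$ weakly in $H_0^1(\Omega)$, strongly in $L^2(\Omega)$ and almost everywhere. Thus $\|u\|_2^2=\mu$. Moreover, even when $p=2^*$,
\[
|u_n|^{p-2}u_n\rightharpoonup|u|^{p-2}u\ \text{ in }L^{p/(p-1)},\qquad|u_n|^{p-2}\rightharpoonup|u|^{p-2}\ \text{ in }L^q .
\]
Since $\bigcup_mX_m$ is dense in $H_0^1(\Omega)$, \eqref{galerkin} shows that $u$ solves \eqref{nls}. It is nodal because $\lambda\le-\lambda_1$. The forms $Q_{u_n}$ converge to $Q_u$ on each $X_m$, so $Q_u$ has index at most $k$ on each $X_m$, and by density on $H_0^1(\Omega)$. Finally, by \eqref{nehari} and \eqref{level},
\[
E(u)=\kappa\|u\|_p^p-\frac\lambda2\mu\le\liminf_n\Big(\kappa\|u_n\|_p^p-\frac{\omega_n}2\mu\Big)=\liminf_nE(u_n)\le\frac{\lambda_k}2\mu.\qedhere
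\]
\end{proof}

For the upper bound we combine a stopping argument with the usual test functions for stable solutions (see \cite{BL92,Fa}).

\begin{proposition}\label{prop:upper}
Let $2+\frac4N<p\le2^*$. If a solution $u$ of \eqref{nls} has Morse index at most $k$, with $k\ge1$, then $\mu\le Ck^{1-d/N}$, where $C$ depends only on $N$, $p$ and the diameter of $\Omega$.
\end{proposition}

\begin{proof}
For $\eta\in C_c^1(\R^N)$, testing the equation with $u\eta^2$ gives an identity which does not involve $\lambda$:
\[
Q_u(u\eta)=\int u^2|\nabla\eta|^2-(p-2)\int|u|^p\eta^2 .
\]
For each cube $D$ of side $\ell$, fix a smooth $\zeta_D$ with values in $[0,1]$, equal to $1$ on $D$, supported in the interior of the concentric cube $3D$, and with $|\nabla\zeta_D|\le C/\ell$. We call $D$ \emph{stable} if $Q_u(u\zeta_D^q)\ge0$. In this case H\"older's inequality yields
\[
\int|u|^p\zeta_D^{2q}\le\frac C{\ell^2}\int u^2\zeta_D^{2q-2}\le C\ell^{\frac Nq-2}\Big(\int|u|^p\zeta_D^{2q}\Big)^{2/p}.
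\]
Hence $\int_D|u|^p\le C\ell^{N-2q}$ and, again by H\"older's inequality,
\begin{equation}\label{stable}
\int_Du^2\le C\ell^{d}.
\end{equation}
A grid of congruent cubes splits into $3^N$ families, in each of which the functions $\zeta_D$ have disjoint supports. Therefore it contains at most $3^Nk$ unstable cubes.

Start from a grid of side $\ell_0=k^{-1/N}$, in which at most $Ck$ cubes meet $\Omega$. Keep the stable ones, divide each unstable one into $2^N$ equal cubes, and repeat. At most $Ck$ cubes of each side $2^{-i}\ell_0$ are kept. They cover almost all of $\Omega$, because the volume of the unstable cubes of side $2^{-i}\ell_0$ tends to zero. Since $d>0$, \eqref{stable} gives
\[
\mu\le Ck\sum_{i\ge0}(2^{-i}\ell_0)^d\le Ck^{1-d/N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:masses}--\ref{thm:ex}]
Theorem \ref{thm:masses}(i) follows from Proposition \ref{prop:ex} with $\delta=\frac12$ and from \eqref{weyl}. Part (ii) is Proposition \ref{prop:upper}, since $1-\frac dN=\frac4{N(p-2)}$.

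Now fix $\mu>0$. For every $\delta$, Proposition \ref{prop:ex} applies to all large $k$. We can thus apply it with $\delta=\delta_k$, for some sequence $\delta_k\to0$. By \eqref{location} and \eqref{nehari}, the resulting solutions satisfy $\omega_k/\lambda_k\to-1$ and $-\omega_k\mu\le2E(u_k)\le\lambda_k\mu$. Since $\omega_k\to-\infty$, infinitely many of them are distinct.
\end{proof}

\section{The energy of solutions with large frequency}\label{sec:poho}

From now on $2+\frac4N<p<2^*$, so that $0<d<2$. Note that $d=1$ if and only if $(N-1)(p-2)=4$. The aim of this section is the following estimate.

\begin{proposition}\label{prop:poho}
Let $\Omega$ be Lipschitz or star-shaped. There exist $M,c,\Lambda>0$ such that every solution of \eqref{nls} with $\mu\le M$ and $\lambda\ge\Lambda$ satisfies
\begin{equation}\label{poho}
E(u)\ge c\|u\|_p^p\ge c\lambda\mu .
\end{equation}
If $d\ne1$, or if $\Omega$ is star-shaped, then $M$ can be prescribed arbitrarily, with $c$ and $\Lambda$ depending on it.
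\end{proposition}

The second inequality in \eqref{poho} is immediate from \eqref{nehari}. To prove the first, given a solution $u$ with $\lambda>0$, we set $P=\|u\|_p^p$ and
\[
a=\frac{|u|^p}P,\qquad b=\frac{\lambda u^2}P,\qquad G=\frac{\nabla u\otimes\nabla u}P,\qquad g=\tr G,\qquad m=a+g+2b .
\]
Then $\int a=\int(g+b)=1$ and $2\le\int m\le3$. The normalized stress-energy tensor
\[
T:=\Big(\frac g2+\frac b2-\frac ap\Big)\Id-G
\]
satisfies $|T|\le Km$ with $K=K(N)$. Since $(N-d)\kappa=\frac2p$, we have
\begin{equation}\label{trace}
\frac{2E(u)}P=\int g-\frac2p=d\kappa-\int\tr T .
\end{equation}

A subscript $t>0$ will denote convolution with the heat kernel $(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Testing the equation with $u\phi$, for $\phi\in C_c^\infty(\R^N)$, gives $g+b-a=\frac1{2\lambda}\Delta b$ in $\mathcal D'(\R^N)$. Hence
\begin{equation}\label{equi}
\|g_t+b_t-a_t\|_1\le\frac C{\lambda t}.
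\end{equation}

The geometry of $\Omega$ enters only through the next lemma, which is proved by one-sided inner variations (compare \cite{Wa}).

\begin{lemma}\label{lem:div}
If $\Omega$ is star-shaped, then $\int\tr T\le0$. If $\Omega$ is Lipschitz, then the row-wise divergence $f:=\dv T$, taken in $\mathcal D'(\R^N)$, is a measure with $|f|(\R^N)\le C(\Omega)$.
\end{lemma}

\begin{proof}
Call a smooth vector field $X$ with bounded differential \emph{outward} if there is $s_0>0$ such that $x+sX(x)\notin\Omega$ for all $x\notin\Omega$ and $0<s<s_0$. For such a field and small $s>0$, the function $v_s(x):=u(x+sX(x))$ belongs to $H_0^1(\Omega)$. By convexity and the equation,
\[
\frac12\|\nabla v_s\|_2^2-\frac12\|\nabla u\|_2^2\ge\int\nabla u\cdot\nabla(v_s-u)=\int\big(|u|^{p-2}u-\lambda u\big)(v_s-u).
\]
We divide by $sP$ and let $s\to0^+$. A change of variables shows that the left-hand side tends to $\int G:DX-\frac g2\dv X$. On the right, $(v_s-u)/s\to X\cdot\nabla u$ in $L^2$, and $u$ is bounded by Moser iteration. So the right-hand side tends to $\int(\frac b2-\frac ap)\dv X$. Thus
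\begin{equation}\label{outward}
\int T:DX\le0\qquad\text{for every outward }X .
\end{equation}
If $\Omega$ is star-shaped with respect to $x_0$, it suffices to take $X(x)=x-x_0$.

Let $\Omega$ be Lipschitz, so that it is locally the subgraph of a Lipschitz function. There are then finitely many unit vectors $e_i$, nonnegative $\chi_i\in C_c^\infty(\R^N)$ with $\sum_i\chi_i=1$ near $\partial\Omega$, and $\delta>0$ such that
\[
y+s(e_i+z)\notin\Omega\qquad\text{if }\ y\notin\Omega,\quad\operatorname{dist}(y,\supp\chi_i)\le\delta,\quad|z|\le\delta,\quad0\le s\le\delta .
\]
Set $\Xi=\sum_i\chi_ie_i$, and let $Y\in C_c^\infty(\R^N;\R^N)$ satisfy $|Y|\le1$. The fields $\Xi\pm\delta Y$ are outward. Indeed, near $\partial\Omega$ the displacement is the sum of the vectors $s\chi_i(x)(e_i\pm\delta Y(x))$, which can be added one at a time without entering $\Omega$, while the other points of the complement stay at a positive distance from $\Omega$. By \eqref{outward},
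\[
\delta\,\Big|\int T:DY\Big|\le-\int T:D\Xi\le3K\|D\Xi\|_\infty.\qedhere
\]
\end{proof}

Next we show that $m$ is concentrated near a small number of cubes.

\begin{lemma}\label{lem:conc}
Assume that $\kappa P\le\lambda\mu$ and let $h=\lambda^{-1/2}$. For every $L\ge1$ there is a union $U$ of at most $CL\mu h^{-d}$ cubes of side $3Lh$, with edges parallel to the axes, such that
\[
\int_{\R^N\setminus U}m_\tau\le C\big(L^{-(p-2)/2}+L^{-1}\big),\qquad\tau:=Lh^2 .
\]
Here $C$ depends only on $N$ and $p$.
\end{lemma}

\begin{proof}
Tile $\R^N$ with cubes $D$ of side $h$ and set $e_D=\int_D|\nabla u|^2+\lambda u^2$, so that $\sum_De_D=P$. The Sobolev inequality on the unit cube gives, after scaling,
\[
\int_D|u|^p\le C\big(h^{2-d}e_D\big)^{(p-2)/2}e_D .
\]
The number of cubes with $h^{2-d}e_D>1/L$ is at most $Lh^{2-d}P\le L\mu h^{-d}/\kappa$. The integral of $a$ over all the other cubes is at most $CL^{-(p-2)/2}$. Let $U$ be the union of the former cubes, each dilated by the factor $3L$ about its centre. At time $\tau$ the heat kernel has mass at most $2N/L$ outside the ball of radius $Lh$. This proves the estimate for $a_\tau$. The one for $m_\tau\le a_\tau+2(g_\tau+b_\tau)$ follows from \eqref{equi}.
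\end{proof}

When $d>1$ we need a quantitative form of the principle that the rank of a matrix field with controlled divergence cannot exceed the dimension of the set where it concentrates. Qualitative results of this kind are in \cite{DR,ADHR}. Entropy and Fisher information along the heat flow have been used to obtain non-concentration bounds for such fields by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR}. The next lemma is in the same spirit, and we prove it in full. For a symmetric matrix $S$ and $\delta>0$, let
\[
\Pi_\delta(S):=S^2(S^2+\delta^2\Id)^{-1}.
\]
Note that $0\le\Pi_\delta(S)\le\Id$, and that $\tr\Pi_\delta(S)$ increases to the rank of $S$ as $\delta\to0$.

\begin{lemma}\label{lem:entropy}
Let $\rho$ be a positive measure with compact support and total mass $Z\in(0,Z_0]$. Let $T$ be a field of symmetric matrices such that $|T|\,dx\le K\rho$ and $\eps|\dv T|\le\rho$ as measures, for some $\eps>0$. Set $S=T_t/\rho_t$ and $H(t)=-\int\rho_t\log\rho_t$. Then, for every $\tau\in(0,1)$,
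\[
H(1)-H(\tau)\le\int_\tau^1\frac{dt}{2t}\int\big(N-\tr\Pi_\delta(S)\big)\rho_t\,dx+C\big(|\log\tau|^{1/2}+\eps^{-1}\big),
\]
where $C$ depends only on $N,K,Z_0,\delta$.
\end{lemma}

\begin{proof}
Write $\xi=\nabla\log\rho_t$ and $\Pi=\Pi_\delta(S)$. Since $\rho$ has compact support, $\rho_t$ has Gaussian decay, while $\xi$, $S$ and their derivatives grow at most polynomially. This justifies the integrations by parts below. First,
\[
H'(t)=\II(t):=\int\rho_t|\xi|^2 .
\]
The function $\log\rho_t+|x|^2/4t$ is convex, being the logarithm of a Laplace transform. This gives Hamilton's inequality \cite{Ha} and a bound on $\II$:
\begin{equation}\label{harnack}
D\xi\ge-\frac1{2t}\Id,\qquad\II(t)=-\int\rho_t\dv\xi\le\frac{NZ}{2t}.
\end{equation}
Next, $\partial_tS=\Delta S+2(\xi\cdot\nabla)S$, whence $\frac d{dt}\int\rho_t|S|^2=-2\int\rho_t|\nabla S|^2$. As $|S|\le K$,
\begin{equation}\label{mart}
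\int_\tau^1\int\rho_t|\nabla S|^2\,dx\,dt\le\frac{K^2Z}2 .
\end{equation}

We split $|\xi|^2=\Pi\xi\cdot\xi+(\Id-\Pi)\xi\cdot\xi$. From $\dv(\rho_tS)=(\dv T)_t$ we get $|S\xi|\le\eps^{-1}+C|\nabla S|$. The matrix $S(S^2+\delta^2\Id)^{-1}$ has operator norm at most $1/(2\delta)$, so
\[
\Pi\xi\cdot\xi\le C\big(\eps^{-1}+|\nabla S|\big)|\xi| .
\]
For the other part we use $\rho_t\xi=\nabla\rho_t$, integrate by parts and apply \eqref{harnack}:
\begin{align*}
\int\rho_t(\Id-\Pi)\xi\cdot\xi&=-\int\rho_t(\Id-\Pi):D\xi+\int\rho_t\,\dv\Pi\cdot\xi\\
&\le\frac1{2t}\int\rho_t(N-\tr\Pi)+C\int\rho_t|\nabla S||\xi| .
\end{align*}
Adding the two estimates and using the Cauchy--Schwarz inequality and \eqref{harnack}, we find
\[
\II(t)\le\frac1{2t}\int\rho_t(N-\tr\Pi)+\frac C{\sqrt t}\Big(\eps^{-1}+\Big(\int\rho_t|\nabla S|^2\Big)^{1/2}\Big).
\]
The conclusion follows by integrating over $(\tau,1)$, using the Cauchy--Schwarz inequality in $t$ and \eqref{mart}.
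\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poho}]
If $\Omega$ is star-shaped, \eqref{trace} and Lemma \ref{lem:div} give \eqref{poho} with $c=d\kappa/2$, as in \cite[Proposition 5.1]{DDGS}. Let then $\Omega$ be Lipschitz, and suppose that the statement fails. There is a sequence of solutions, whose index we omit, such that
\begin{equation}\label{contr}
h=\lambda^{-1/2}\to0,\qquad\limsup\frac{E(u)}P\le0,\qquad\mu\text{ is bounded},
\end{equation}
and such that $\mu\to0$ if $d=1$. By \eqref{nehari}, $\lambda\mu=2\kappa P-2E(u)\ge\kappa P$ eventually, so Lemma \ref{lem:conc} applies.

\smallskip
\noindent\emph{Case 1: $d\le1$.} Here $\mu h^{1-d}\to0$. Fix $L\ge1$ and take $U,\tau$ from Lemma \ref{lem:conc}. The projection $U_i$ of $U$ on the $i$-th axis has length at most $CL^2\mu h^{1-d}$. Consider the Lipschitz field with components
\[
X_i(x)=|U_i\cap(-\infty,x_i)| .
\]
It satisfies $\|X\|_\infty\to0$, $|DX|\le\sqrt N$, and $DX=\Id$ almost everywhere in $U$. Since $\int T_\tau:DX=-\int f_\tau\cdot X$, Lemmas \ref{lem:div} and \ref{lem:conc} give
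\[
\Big|\int\tr T\Big|=\Big|\int\tr T_\tau\Big|\le C\|X\|_\infty+C\int_{\R^N\setminus U}m_\tau\le o(1)+C\big(L^{-(p-2)/2}+L^{-1}\big).
\]
As $L$ is arbitrary, $\int\tr T\to0$. By \eqref{trace}, $2E(u)/P\to d\kappa>0$, contradicting \eqref{contr}.

\smallskip
\noindent\emph{Case 2: $1<d<2$.} We apply Lemma \ref{lem:conc} with $L=|\log h|$ and set
\[
\ell=|\log\tau|\sim2|\log h|,\qquad\eps=\ell^{-1/2},\qquad\rho=m\,dx+\eps|f| .
\]
The measure $\rho$ is supported in $\overline\Omega$, and its mass $Z$ eventually lies in $[2,4]$. The argument has three steps.

\smallskip
\emph{Step 1: the average rank is at most $d$.} Since $\rho_1$ is uniformly bounded, $H(1)\ge-C$. To bound $H(\tau)$ we use the inequality $-\rho_\tau\log\rho_\tau\le-\rho_\tau\log w+w$ with $w=|U|^{-1}\mathbf 1_U+e^{-|x|^2}$. It gives
\[
H(\tau)\le\log|U|\int_U\rho_\tau+\int|x|^2\rho_\tau+C .
\]
The second term is bounded, $\int_U\rho_\tau=Z-o(1)$, and $|U|\le CL^{N+1}h^{N-d}$. Hence
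\[
H(1)-H(\tau)\ge\big(Z(N-d)-o(1)\big)\frac\ell2 .
\]
Denote by $\EE_h$ the integral with respect to the probability measure $\rho_t(x)\,dx\,dt/(Z\ell t)$ on $\R^N\times(\tau,1)$. The error term in Lemma \ref{lem:entropy} is $O(\ell^{1/2})$. Comparing the two bounds, we obtain
\begin{equation}\label{rank}
\limsup\EE_h\big[\tr\Pi_\delta(S)\big]\le d\qquad\text{for every }\delta>0 .
\end{equation}

\emph{Step 2: the limit law.} The triple $(\alpha,\beta,\Gamma):=(a_t,b_t,G_t)/\rho_t$ takes values in the compact set defined by $\alpha,\beta\ge0$, $\Gamma\ge0$ and $\alpha+\tr\Gamma+2\beta\le1$. The matrix $S=(\frac12\tr\Gamma+\frac\beta2-\frac\alpha p)\Id-\Gamma$ is a linear function of this triple. Along a subsequence, the laws of the triple converge weakly to a probability measure on that compact set, whose integral we denote by $\EE$. By \eqref{equi} and the definition of $\rho$,
\[
\EE_h\big|\tr\Gamma+\beta-\alpha\big|\le\frac C\ell\int_\tau^1\frac{h^2}{t^2}\,dt\to0,\qquad\EE_h\big[1-\alpha-\tr\Gamma-2\beta\big]\le C\eps\to0 .
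\]
Therefore, almost surely for the limit law,
\[
\tr\Gamma+\beta=\alpha,\qquad2\alpha+\beta=1,\qquad S=\kappa\alpha\,\Id-\Gamma ,
\]
and in particular $\alpha\ge\frac13$. Let $r$ be the rank of $S$ and let $s=\tr S/(\kappa\alpha)$. No eigenvalue of $S$ exceeds $\kappa\alpha$, so $s\le r$. Moreover $\beta=\tr S+\alpha-N\kappa\alpha$, and thus
\begin{equation}\label{weight}
1=2\alpha+\beta=\kappa\alpha(B+s),\qquad B:=\frac3\kappa-N=6+2N-3d>0 .
\end{equation}
Letting $\delta\to0$ in \eqref{rank} gives the first of the inequalities
\begin{equation}\label{two}
\EE[r-d]\le0,\qquad\EE[\kappa\alpha(s-d)]\ge0 .
\end{equation}
The second follows from \eqref{contr}, because $\EE_h[\tr S-d\kappa\alpha]=-2E(u)/(ZP)$ by \eqref{trace}.

\smallskip
\emph{Step 3: the rank is an integer.} For every integer $r\ge0$ and every $s\in[-B,r]$,
\begin{equation}\label{algebra}
(B+s)(r-d)\ge(B+3-d)(s-d)+(d-1)(2-d).
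\end{equation}
Indeed, the difference of the two sides is affine in $s$. At $s=r$ it equals $(r-1)(r-2)\ge0$, and at $s=-B$ it equals $(B+3-d)(B+d)-(d-1)(2-d)\ge1-\frac14$. We multiply \eqref{algebra} by $\kappa\alpha$ and integrate. By \eqref{weight} and \eqref{two},
\[
0\ge\EE[r-d]\ge(d-1)(2-d)\,\EE[\kappa\alpha]>0 ,
\]
which is the desired contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:least}}\label{sec:least}

With Proposition \ref{prop:poho} replacing the Poho\v zaev identity, we can follow the scheme of \cite[Section 5]{DDGS}. We need the following facts from \cite[Sections 2--3]{DDGS}. The function $\JJ^{nod}_\Omega$ is continuous on $\R$ and vanishes on $(-\infty,-\lambda_2]$. For $\lambda>-\lambda_2$ it is positive, attained, and at most $C(\lambda+\lambda_2)^q$. Every nodal action ground state $u$ at frequency $\lambda$ solves the equation and satisfies
\begin{equation}\label{der}
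\limsup_{\eps\to0^+}\frac{\JJ^{nod}_\Omega(\lambda+\eps)-\JJ^{nod}_\Omega(\lambda)}\eps\le\frac{\|u\|_2^2}2\le\liminf_{\eps\to0^-}\frac{\JJ^{nod}_\Omega(\lambda+\eps)-\JJ^{nod}_\Omega(\lambda)}\eps .
\end{equation}
The same holds for $\JJ_\Omega$ and action ground states, with $\lambda_1$ in place of $\lambda_2$. In that case the upper bound follows by testing with the first eigenfunction.

\begin{proof}[Proof of Theorem \ref{thm:least}]
We treat nodal solutions. For the other statements one replaces $\JJ_\Omega^{nod}$ and $\lambda_2$ by $\JJ_\Omega$ and $\lambda_1$, and omits the discussion of the sign.

\smallskip
\emph{Part (i).} Take $M,c,\Lambda$ from Proposition \ref{prop:poho}, and increase $\Lambda$ so that $2c\Lambda\ge\lambda_2$. Let
\[
\mu\le\overline\mu:=\min\Big\{M,\frac{2\JJ^{nod}_\Omega(\Lambda)}{\Lambda+\lambda_2}\Big\},\qquad\psi(\lambda):=\JJ^{nod}_\Omega(\lambda)-\frac\lambda2\mu .
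\]
We have $\psi\ge\lambda_2\mu/2$ on $(-\infty,-\lambda_2]$ and at $\Lambda$. On the other hand, since $q>1$, we have $\psi<\lambda_2\mu/2$ immediately to the right of $-\lambda_2$. So the minimum of $\psi$ on $(-\infty,\Lambda]$ is smaller than $\lambda_2\mu/2$ and is attained at some $\widetilde\lambda\in(-\lambda_2,\Lambda)$. By \eqref{der}, a nodal action ground state $\widetilde u$ at frequency $\widetilde\lambda$ has mass $\mu$, and then $E(\widetilde u)=\psi(\widetilde\lambda)$.

Let $v$ be any nodal solution of \eqref{nls}, with frequency $\lambda$. If $\lambda\ge\Lambda$, then \eqref{poho} gives $E(v)\ge\lambda_2\mu/2>E(\widetilde u)$. If $\lambda<\Lambda$, then, since $v^\pm\in\NN_\lambda$,
\[
E(v)=J_\lambda(v)-\frac\lambda2\mu\ge\psi(\lambda)\ge E(\widetilde u),
\]
and equality forces $J_\lambda(v)=\JJ^{nod}_\Omega(\lambda)$. This proves (i).

\smallskip
\emph{Part (ii).} Fix $\mu>0$. By Theorem \ref{thm:ex} there are nodal solutions of mass $\mu$. Let $(u_n)_n$ be a minimizing sequence for $E$ among them, with frequencies $\omega_n$. The energies are bounded from above. Hence $(\omega_n)_n$ is bounded from below by \eqref{nehari}, and from above by Proposition \ref{prop:poho} with $M=\mu$. By \eqref{nehari} again, $(u_n)_n$ is bounded in $L^p(\Omega)$ and in $H_0^1(\Omega)$. Along a subsequence, $\omega_n\to\lambda$ and $u_n\to u$ weakly in $H_0^1(\Omega)$ and strongly in $L^p(\Omega)$. Thus $u$ solves \eqref{nls}, and $E(u)=\lim_nE(u_n)$ by \eqref{nehari}.

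It remains to check that $u$ changes sign. If, say, $u\ge0$, then $\lambda>-\lambda_1$. So for some $c'>0$ and all large $n$,
\[
c'\|u_n^-\|_p^2\le\|\nabla u_n^-\|_2^2+\omega_n\|u_n^-\|_2^2=\|u_n^-\|_p^p .
\]
This is impossible, because $u_n^-\ne0$ and $u_n^-\to0$ in $L^p(\Omega)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, F. Rindler, Dimensional estimates and rectifiability for measures satisfying linear PDE constraints, Geom. Funct. Anal. 29 (2019).

\bibitem{BL88} A. Bahri, P.-L. Lions, Morse index of some min-max critical points. I. Application to multiplicity results, Comm. Pure Appl. Math. 41 (1988).

\bibitem{BL92} A. Bahri, P.-L. Lions, Solutions of superlinear elliptic equations and their Morse indices, Comm. Pure Appl. Math. 45 (1992).

\bibitem{DDGS} C. De Coster, S. Dovetta, D. Galant, E. Serra, An action approach to nodal and least energy normalized solutions for nonlinear Schr\"odinger equations, arXiv:2411.10317.

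\bibitem{DGPR} G. De Philippis, L. Gennaioli, A. Pigati, F. Rindler, Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality, arXiv:2609.34573.

\bibitem{DR} G. De Philippis, F. Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. 184 (2016).

\bibitem{Fa} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$, J. Math. Pures Appl. 87 (2007).

\bibitem{FLW} R. L. Frank, A. Laptev, T. Weidl, Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities, Cambridge University Press, 2023.

\bibitem{GW} D. Galant, T. Weth, Normalized solutions of Nehari--Pankov type to mass-supercritical indefinite variational problems, arXiv:2601.10941.

\bibitem{Ha} R. S. Hamilton, A matrix Harnack estimate for the heat equation, Comm. Anal. Geom. 1 (1993).

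\bibitem{LS} J. Liang, L. Song, On radial positive normalized solutions of the nonlinear Schr\"odinger equation in an annulus, NoDEA Nonlinear Differential Equations Appl. 31 (2024).

\bibitem{Mi} J. Milnor, Morse Theory, Princeton University Press, 1963.

\bibitem{PV} D. Pierotti, G. Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, Calc. Var. Partial Differential Equations 56 (2017).

\bibitem{PVY} D. Pierotti, G. Verzini, J. Yu, Normalized solutions for Sobolev critical Schr\"odinger equations on bounded domains, SIAM J. Math. Anal. 57 (2025).

\bibitem{So} N. Soave, Normalized solutions to the NLS equation in the ball for any prescribed mass, arXiv:2609.15141.

\bibitem{SZ} L. Song, W. Zou, Exact number of positive solutions and existence of sign-changing solutions with prescribed mass for NLS on bounded domains, arXiv:2603.16730.

\bibitem{Ta} K. Tanaka, Morse indices at critical points related to the symmetric mountain pass theorem and applications, Comm. Partial Differential Equations 14 (1989).

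\bibitem{Wa} A. Wagner, Pohozaev's identity from a variational viewpoint, J. Math. Anal. Appl. 266 (2002).

\bibitem{WY} J. Wang, Z. Yin, Normalized solutions to critical and supercritical Schr\"odinger equations in a ball, arXiv:2610.04935.

\end{thebibliography}

\end{document}
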